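\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newcommand{\agn}{\mathscr{A}_{g,N}}
\newcommand{\er}{\mathbb{E}_\rho}
\newcommand{\erb}{\bar{\mathbb{E}}_\rho}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\fptwo}{\mathbb{F}_{p^2}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Hz}{\operatorname{H}^0}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hecke}{\mathscr{H}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\zed}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{A short proof that Siegel Hecke eigensystems (mod $p$) are cuspidal}
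\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $g\geq 1$ and $N\geq 3$, and let $p$ be a prime with $p\nmid N$.
  A theorem of Ghitza says that every Siegel eigenform (mod $p$) of
  dimension $g$ and level $N$ shares its Hecke eigenvalues with a cusp
  form of some weight.  We prove this by multiplying the eigenform by
  the $p^r$-th power of one fixed scalar cusp form.  The product is
  cuspidal, and it is still an eigenform on an infinitesimal
  neighborhood of the superspecial locus.  The argument also shows that
  the weight need only be changed by a power of the determinant.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the theorem of Ghitza~\cite{Ghitza2006}
that Siegel modular forms (mod $p$) and Siegel cusp forms (mod $p$) give
the same systems of Hecke eigenvalues when the weight is allowed to
vary.  We give a direct proof.  There is a scalar cusp form $h$ whose
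restriction to the superspecial locus $\Sigma$ is nowhere zero and
invariant under isogenies of degree prime to $p$.  If $\I$ is the ideal
sheaf of $\Sigma$ and $n$ is a power of $p$, then the identity
$(x-y)^n=x^n-y^n$ gives
\begin{equation*}
  T(h^nf)\equiv h^n\,Tf\pmod{\I^n}
\end{equation*}
for every form $f$ and every Hecke operator $T$.  So if $f$ is an
eigenform and $n$ is large, the cusp form $h^nf$ is a nonzero
eigenvector modulo $\I^n$, and linear algebra does the rest.

The proof in~\cite{Ghitza2006} has two stages.  The first, quoted
from~\cite{Ghitza2004}, moves the eigensystem to $\Sigma$: the leading
term of $f$ along $\Sigma$ is turned into a superspecial form of a new
weight by the Kodaira-Spencer isomorphism.  The second lifts superspecial
eigensystems to cusp forms.  It uses a coherence theorem for the
extension of automorphic bundles to the Satake compactification, the
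vanishing of an $\operatorname{H}^1$, and the embedding of
representations of $\GU_g(\fptwo)$ in those of $\GL_g$.  The same two
stages appear in the work on more general Shimura varieties by
Goldring-Koskivirta (Theorem~11.1.1 of~\cite{Goldring2019}),
Terakado-Yu~\cite{Terakado2022} and Reppen~\cite{Reppen2024}.  Here one
multiplication replaces both stages, and none of the four tools just
named is used.  We do not need the K\"ocher principle either.  What we
keep from the global geometry of the moduli space is its connectedness
and the ampleness of the Hodge line bundle.  As a by-product we control
the weight: for instance, an eigensystem coming from a scalar-valued form
comes from a scalar-valued cusp form.

Each ingredient has a precedent.  The invariant section on $\Sigma$ is
due to Serre~\cite{Serre1996} for $g=1$.  Its use for $g>1$, together
with ampleness and the powers of $\I$, comes
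from~\cite{Ghitza2004,Ghitza2006}.  Multiplying by a form congruent to
$1$ and then lifting the eigenvalues is the method of
Deligne-Serre~\cite{Deligne1974}.  Taking $p$-power powers to spread a
Hecke-invariant section over a thickening is a standard device for
generalized Hasse invariants; see \S{}1.6 of~\cite{Boxer2015}, and
\cite{Goldring2019}.  Our contribution is the observation that this
device, applied to a single cusp form, proves the whole theorem.

In \S{}\ref{sect:elliptic} we illustrate the idea for $g=1$; nothing
later depends on that section.  Sections~\ref{sect:compact}
and~\ref{sect:hecke} recall the definitions and state the theorem.  We
construct $h$ in \S{}\ref{sect:superspecial} and prove the theorem in
\S{}\ref{sect:proof}.  Section~\ref{sect:comparison} comments on the
definition of cusp form.

\section{The elliptic case}\label{sect:elliptic}
Let $\delta$ be the discriminant form of weight $12$, which vanishes at
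the cusps and nowhere else.  Following~\cite{Serre1996}, consider the
pairs $(E,\eta)$, where $E$ is a supersingular elliptic curve with level
structure, and $\eta$ is a nonzero differential on the model of $E$ over
$\fptwo$ whose Frobenius is $-p$.  Since
$\delta(E,\eta)\in\fptwo^\times$, the cusp form $h=\delta^{p^2-1}$ takes
the value $1$ on all these pairs.  Isogenies between the models are
defined over $\fptwo$, so the value of $T_\ell F$ on one pair is
$\ell^{-1}$ times the sum of the values of $F$ on $\ell+1$ such pairs,
whatever the weight of $F$.

Let $f$ be an eigenform of weight $k$ which is nonzero at some
supersingular point.  Then $hf$ is a cusp form with the same values as
$f$ on our pairs.  It is therefore an eigenvector modulo the cusp forms
vanishing on these pairs, and the eigensystem of $f$ is cuspidal of
weight $k+12(p^2-1)$.  If $f$ vanishes at all supersingular points, we
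can first divide it by a power of the Hasse invariant $A$.  This last
step is special to $g=1$.  In general we will leave $f$ alone and replace
$h$ by $h^{p^r}$.

\begin{ex}
  Let $p=5$ and $f=1$, with eigenvalues $1+\ell^{-1}$.  There is only
  one supersingular curve, so $\delta^2$ is already constant on our
  pairs and can serve as $h$.  The cusp forms of level one and weight
  $24$ have basis $\delta^2$, $A^3\delta$, and
  \begin{equation*}
    T_2(\delta^2)=4\delta^2+A^3\delta,\qquad T_2(A^3\delta)=A^3\delta.
  \end{equation*}
  The resulting eigenform
  $(T_2-1)\delta^2=q+4q^2+3q^3+3q^4+\cdots$ is the one in Example~1
  of~\cite{Ghitza2006}.
\end{ex}

\section{The arithmetic compactifications}\label{sect:compact}
From now on $g\geq 1$, $N\geq 3$ and the prime $p\nmid N$ are arbitrary.
Let $\agn$ be the moduli scheme of principally polarized abelian
varieties of dimension $g$ with symplectic level $N$ structure, and put
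$U=\agn\otimes\fpbar$.  Let $\mathbb{E}$ be the Hodge bundle on $U$ and
let $\om=\det\mathbb{E}$.  A finite-dimensional rational representation
$\rho$ of $\GL_g$ over $\fpbar$, applied to $\mathbb{E}$, gives a vector
bundle $\er$.

We use the following foundational results (IV.5.10, IV.6.7 and V.2.5
of~\cite{Faltings1990}).
\begin{fact}[Chai-Faltings]\label{fact:fc}
  \leavevmode
  \begin{enumerate}
  \item The scheme $U$ is smooth.  It is finite \'etale over the moduli
    stack of principally polarized abelian varieties of dimension $g$
    over $\fpbar$, and this stack is connected.
  \item It is the complement of a reduced divisor $D$ in a smooth proper
    toroidal compactification $\bar{U}$.  The universal abelian scheme
    extends to a semi-abelian scheme on $\bar{U}$, degenerate exactly
    along $D$, whose Hodge bundle $\bar{\mathbb{E}}$ extends
    $\mathbb{E}$.
  \item It is a dense open subscheme of the projective Satake
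    compactification $X$, on which $\om$ extends to an ample line
    bundle, again denoted $\om$.  The identity of $U$ extends to a
    morphism $\bar{U}\to X$ which maps $D$ into $\Delta:=X-U$ and pulls
    $\om$ back to $\det\bar{\mathbb{E}}$.
  \end{enumerate}
\end{fact}

The spaces of \emph{Siegel modular forms} and \emph{Siegel cusp forms}
(mod $p$) of weight $\rho$ are
\begin{equation*}
  M_\rho:=\Hz(U,\er)\quad\supset\quad S_\rho:=\Hz(\bar{U},\erb(-D)).
\end{equation*}
(For $g=1$ we are allowing poles at the cusps in $M_\rho$, which only
strengthens the theorem.)  Since $\bar{U}$ is proper, $S_\rho$ is
finite-dimensional.

Suppose $h\in\Hz(X,\om^{\otimes w})$ vanishes at every point of $\Delta$,
and let $f\in M_\rho$.  Along each component of $D$, the form $h$ has a
zero and $f$ has at worst a pole.  Hence
\begin{equation}\label{eq:cusp}
  h^nf\in S_{\rho\otimes\det^{nw}}\quad\text{for all large }n.
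\end{equation}

\section{Hecke eigensystems (mod $p$)}\label{sect:hecke}
We recall the standard Hecke action (see \S{}2.2.2
of~\cite{Ghitza2004}).  For a prime $\ell\nmid Np$, an
\emph{$\ell$-quasi-isogeny} is an isomorphism in the category of abelian
schemes with $\ell$ inverted.  To each double coset of
$\GSp_{2g}(\zed_\ell)$ in $\GSp_{2g}(\mathbb{Q}_\ell)$ is attached the
moduli space $Z$ of $\ell$-quasi-isogenies of that type.  Source and
target give two finite \'etale maps
\begin{equation*}
  U\xleftarrow{\ a\ }Z\xrightarrow{\ b\ }U.
\end{equation*}
As $\ell\neq p$, pullback of differentials along the universal
quasi-isogeny is an isomorphism $b^*\mathbb{E}\cong a^*\mathbb{E}$.  We
use it to identify $b^*\er$ with $a^*\er$ for all $\rho$, compatibly with
tensor products.  The Hecke operator of $Z$ is then
\begin{equation*}
  Tf:=\Tr_a(b^*f),
\end{equation*}
where $\Tr_a:a_*a^*\er\to\er$ is the trace, an $\oh_U$-linear map.

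These operators generate the action of the commutative Hecke algebra
$\hecke$ on $M_\rho$.  As is well known, they preserve $S_\rho$.  (An
$\ell$-quasi-isogeny extends to semi-abelian models over a discrete
valuation ring, and it identifies their Hodge bundles and toric ranks.
So if $f\in S_\rho$, then $b^*f$ vanishes at each valuation lying via $a$
over a component of $D$, and its trace vanishes along $D$.)

A ring homomorphism $\Phi:\hecke\to\fpbar$ \emph{occurs} in a space of
forms if this space contains some $f\neq 0$ with $Tf=\Phi(T)f$ for all
$T\in\hecke$.  We call $\Phi$ a \emph{Hecke eigensystem} (mod $p$) if it
occurs in some $M_\rho$, and \emph{cuspidal} if it occurs in some
$S_\rho$.

\begin{thm}\label{thm:main}
  Let $g\geq 1$, $N\geq 3$, and let $p\nmid N$ be a prime.  Every Hecke
  eigensystem (mod $p$) is cuspidal.  More precisely, there is an integer
  $w>0$, depending only on $g$, $N$ and $p$, such that any $\Phi$
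  occurring in $M_\rho$ occurs in $S_{\rho\otimes\det^{nw}}$ for every
  sufficiently large power $n$ of $p$.
\end{thm}

The integer $w$ is the weight of the form $h$ that we construct next.

\section{Superspecial points}\label{sect:superspecial}
A \emph{canonical model} of an abelian variety $A$ over $\fpbar$ is a
model $A_0$ over $\fptwo$ whose Frobenius endomorphism is $-p$.  Any
$\fpbar$-homomorphism between canonical models commutes with $-p$, and is
therefore defined over $\fptwo$.  In particular, $A$ has at most one
canonical model.

Let $\Sigma\subset U(\fpbar)$ be the set of points whose abelian variety
has a canonical model.  These are the superspecial points, but the
definition just given is all that we use.

\begin{lem}\label{lem:sigma}
  The set $\Sigma$ is finite and meets every connected component of $U$.
  Viewed as a reduced subscheme, it carries a nowhere vanishing section
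  $\beta$ of $\om^{\otimes(p^2-1)}$, and for every Hecke correspondence
  we have
  \begin{equation*}
    a^{-1}\Sigma=b^{-1}\Sigma\qquad\text{and}\qquad a^*\beta=b^*\beta.
  \end{equation*}
\end{lem}
\begin{proof}
  Let $A_0$ be a canonical model.  Its dual has Frobenius
  $p^2/(-p)=-p$, so all its polarizations are defined over $\fptwo$.  If
  $r\geq 1$ satisfies $(-p)^r\equiv 1\pmod N$, then its $N$-torsion
  points are defined over $\mathbb{F}_{p^{2r}}$.  Thus $\Sigma$ lies in
  the finite set $\agn(\mathbb{F}_{p^{2r}})$.

  There is an elliptic curve $E$ over $\mathbb{F}_p$ whose Frobenius has
  trace zero (Theorem~4.1 of~\cite{Waterhouse1969}).  The square of this
  Frobenius is $-p$, so $E^g$ has a canonical model.  By
  Fact~\ref{fact:fc}(a), each component of $U$ surjects onto the moduli
  stack, so it contains a point above $E^g$ with the product
  polarization.

  At a point of $\Sigma$, choose a nonzero invariant $g$-form $\eta$ on
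  the canonical model.  It is unique up to $\fptwo^\times$, so
  $\beta:=\eta^{\otimes(p^2-1)}$ does not depend on the choice.

  Since $a$ and $b$ are \'etale, the schemes $a^{-1}\Sigma$ and
  $b^{-1}\Sigma$ are reduced, and the two equalities can be checked on
  points.  Suppose $A$ has a canonical model $A_0$, and let $\phi$ be an
  $\ell$-quasi-isogeny between $A$ and $B$, in either direction.  Then
  $B\cong A/C$ for a finite subgroup $C\subset A(\fpbar)$ of
  $\ell$-power order.  Being stable under $-p$, this subgroup is defined
  over $\fptwo$, and $A_0/C$ is a canonical model of $B$.  This is the
  first equality.  Moreover $\phi$ is defined over $\fptwo$, so it pulls
  a choice of $\eta$ back to a choice of $\eta$.  This is the second.
\end{proof}

\begin{lem}\label{lem:h}
  For some $m\geq 1$ and $w=m(p^2-1)$, there is a section
  $h\in\Hz(X,\om^{\otimes w})$ which vanishes at every point of $\Delta$
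  and equals $\beta^m$ on $\Sigma$.
\end{lem}
\begin{proof}
  Let $x\in\Sigma$.  Since $\om$ is ample, some positive power of it has
  a section $h_x$ which is nonzero at $x$ and vanishes on the closed set
  $\Delta\cup(\Sigma-\{x\})$.  Replacing the finitely many $h_x$ by
  powers, we may assume that they have a common weight $w=m(p^2-1)$.
  Scale them so that $h_x(x)=\beta^m(x)$, and put $h=\sum_x h_x$.
\end{proof}

\section{Proof of the main result}\label{sect:proof}
Take $h$ and $w$ from Lemma~\ref{lem:h}, and let $\I\subset\oh_U$ be the
ideal sheaf of $\Sigma$.  Let $f\in M_\rho$ be a nonzero eigenform with
eigensystem $\Phi$.

The components of $U$ are integral and each of them meets $\Sigma$, so
$f$ has a nonzero germ at some point of $\Sigma$.  By Krull's
intersection theorem, $f\not\equiv 0\pmod{\I^n}$ for all large $n$.
Since $h$ has no zero on $\Sigma$, this and~(\ref{eq:cusp}) show that
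every sufficiently large power $n$ of $p$ satisfies
\begin{equation}\label{eq:choice}
  h^nf\in S_{\rho\otimes\det^{nw}}\qquad\text{and}\qquad
  h^nf\not\equiv 0\pmod{\I^n}.
\end{equation}
Fix such an $n$.  We claim that for $F\in M_{\rho\otimes\det^{nw}}$,
$c\in\fpbar$ and $T\in\hecke$,
\begin{equation}\label{eq:key}
  F\equiv c\,h^nf\pmod{\I^n}\quad\Longrightarrow\quad
  TF\equiv\Phi(T)\,c\,h^nf\pmod{\I^n}.
\end{equation}
We may assume that $T$ is the operator of a correspondence $(Z,a,b)$.  By
Lemma~\ref{lem:sigma}, the pullbacks of $\I$ along $a$ and $b$ are the
same ideal $\J\subset\oh_Z$, and $b^*h\equiv a^*h\pmod{\J}$.  As $n$ is a
power of the characteristic,
\begin{equation*}
  b^*h^n-a^*h^n=(b^*h-a^*h)^n\equiv 0\pmod{\J^n}.
\end{equation*}
The hypothesis on $F$ therefore gives
\begin{equation*}
  b^*F\equiv c\,(b^*h^n)(b^*f)\equiv c\,(a^*h^n)(b^*f)\pmod{\J^n}.
\end{equation*}
Now apply $\Tr_a$.  It is $\oh_U$-linear and
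$a_*\J^n=\I^n\cdot a_*\oh_Z$, so we get
$TF\equiv c\,h^n\,Tf\pmod{\I^n}$.  This proves~(\ref{eq:key}).

Let $V$ be the $\fpbar$-span of $\hecke\cdot h^nf$.  It lies in
$S_{\rho\otimes\det^{nw}}$, so it is finite-dimensional.
By~(\ref{eq:choice}) and~(\ref{eq:key}), each $F\in V$ is congruent to
$c(F)\,h^nf$ for a unique scalar $c(F)$, and $c$ is a nonzero linear form
on $V$ with
\begin{equation*}
  c(TF)=\Phi(T)\,c(F)\quad\text{for all }T\in\hecke.
\end{equation*}
Since $\hecke$ is commutative, $V$ is a direct sum of simultaneous
generalized eigenspaces.  The form $c$ is nonzero on one of them, and the
last formula forces its eigensystem to be $\Phi$.  A common eigenvector
in this summand is a cusp form with eigensystem $\Phi$, which proves
Theorem~\ref{thm:main}.\qed

\section{Comparison with cusp forms on the Satake
  compactification}\label{sect:comparison}
We have used the Chai-Faltings definition of cusp forms, as
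do~\cite{Boxer2015,Goldring2019,Terakado2022}.  In~\cite{Ghitza2006} they
are introduced as the sections of a certain coherent sheaf on $X$
extending $\er$.  That space is treated there as an $\hecke$-submodule of
$M_\rho$, and it is identified with the Chai-Faltings space in \S{}7
loc.\ cit.

Our argument does not pass through this identification.  If $\mathscr{F}$
is any coherent sheaf on $X$ extending $\er$, then $h^nf$ extends to a
section of $\mathscr{F}\otimes\om^{\otimes nw}$ for all large $n$, because
the locus $h\neq 0$ is a dense open subset of $U$ (Lemma~II.5.14
of~\cite{Hartshorne1977}).  So $h^nf$ is cuspidal in either sense.  The
eigenform found in \S{}\ref{sect:proof} is a linear combination of Hecke
translates of $h^nf$, so it lies in every Hecke-stable space of forms
that contains $h^nf$.

\end{document}
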